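\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\me}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{The Optimal Kernel Compression Error for the Fractional Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least relative error with which the kernel of the fractional $\alpha$-integral can be approximated in $[\delta,T]$ by a sum of $P$ real exponentials is determined asymptotically, including the constant factor.
The formula is uniform in $\alpha\in(0,1)$, $\delta$ and $T$.
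It is attained by a generalized Gauss quadrature with positive nodes and weights.
For large $T/\delta$ and a small tolerance $\varepsilon$, the optimal number of terms is about $\pi^{-2}\log(4T/\delta)\log((1-\alpha)/\varepsilon)$.
Complex exponents do not change the leading term of this count.
\end{abstract}

\section{Introduction}

A time stepping method for a fractional differential equation must evaluate a convolution with $w(t)=t^{\alpha-1}/\Gamma(\alpha)$ over the whole past of the solution.
Kernel compression replaces $w$ in an interval $[\delta,T]$, $\delta>0$, by
\begin{equation}\label{eq:S}
 S(t)=\sum_{p=1}^P b_p\me^{-a_pt}\ .
\end{equation}
The history is then carried by $P$ ordinary differential equations, so memory and work per step are proportional to $P$.
The best accuracy available at this cost is
\begin{equation}\label{eq:E}
 E_P=\inf_{a_p,b_p\in\mathbb R}\ \max_{\delta\le t\le T}\big|1-t^{1-\alpha}S(t)\big|\ ,
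\end{equation}
where the factor $\Gamma(\alpha)$ has been absorbed in $S$.

Most estimates of $E_P$ come from a quadrature for the Laplace representation of $w$.
Baffet \cite{Baffet} uses a composite Gauss-Jacobi rule and reaches a relative error $\varepsilon$ with
\begin{equation}\label{eq:Baffet}
 P=O\big(\log\varepsilon^{-1}\,(\log(T/\delta)+\log\log\varepsilon^{-1})\big)\ ,
\end{equation}
uniformly in $\alpha$.
The coefficient of $\log\varepsilon^{-1}\log(T/\delta)$ in his estimate is $(2\log2\,\log(3+\sqrt8))^{-1}\approx0.41$.
Trapezoidal rules \cite{BM10,McLean,GH} lower this coefficient to $\pi^{-2}\approx0.10$, but spend further terms on the tails of the integral.
Gauss rules are used in \cite{Koyama} for Laplace transforms of compactly supported measures, and in \cite{PRC} for piecewise approximation of $1/t$.

The closest earlier work is that of Braess and Hackbusch \cite{BH05,BH09}, which builds on a result of Braess and Saff \cite[Ch.~VI]{Braess}.
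Let $K$ and $K'$ be the complete elliptic integrals of the first kind with moduli $k=\delta/T$ and $k'=\sqrt{1-k^2}$, and put
\begin{equation}\label{eq:omega}
 \omega=2\pi P/K'\ .
\end{equation}
They approximate a function $F$, completely monotonic in $[0,\infty)$, with absolute error at most $8F(0)\me^{-K\omega}$ in $[\delta,T]$.
After a small shift of the variable this applies to $w$, and for fixed $T/\delta$ it gives the rate $\me^{-K\omega}$ up to a power of $P$.
Passing to the relative error costs a further factor $(T/\delta)^{1-\alpha}$.
Lower bounds with an unspecified constant in the exponent are obtained in \cite{Song} for a related problem on an infinite horizon.
We know of no earlier result that identifies the order of $E_P$, even for fixed $\alpha$ and $T/\delta$.

The main result of this paper, Theorem \ref{thm:main}, states that for $\omega\ge1$
\begin{equation}\label{eq:intro}
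 E_P=\frac{2\sqrt{2\pi}\,\cA}{\Gamma(1-\alpha)}\,\omega^{1/2-\alpha}\,\me^{-K\omega}\,\me^{O(\omega^{-c})}\ .
\end{equation}
Here $\cA=\cA(\alpha,k)$ is given by an explicit integral and lies between two positive absolute constants.
The exponent $c>0$ and the implied constant are absolute.
Thus the $\log\log$ term in \eqref{eq:Baffet} can be removed, and for real exponents \eqref{eq:intro} leaves no constant factor to gain.
The same proof gives the asymptotics of the best absolute error for $t^{\alpha-1}$, including $1/t$, on a fixed interval.

As in \cite{Braess,BH05,BH09}, we interpolate at $2P$ points, divide the error by a Blaschke product, and place the points by Zolotarev's elliptic construction.
The new step is an asymptotic formula for the quotient.
Its upper half comes from the positivity of the quadrature weights.
Its lower half comes from the positivity of a dual function, through Fej\'er's kernel and the Jensen argument of Szeg\H o's extremal problem.

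Section \ref{sec:overview} fixes the notation and recalls generalized Gauss quadratures, whose error is analyzed in Section \ref{sec:quad}.
The main theorem and the optimal number of terms are in Section \ref{sec:main}.
Section \ref{sec:complex} treats complex exponents, and Section \ref{sec:conc} lists what remains open.
The interpolation points are constructed in the appendix.

\section{Overview}\label{sec:overview}

\subsection{Notation}

Let $\beta=1-\alpha\in(0,1]$, so that $\alpha=0$ is allowed in \eqref{eq:E}.
Write
\[
 f(t)=t^{-\beta}=\int_0^\infty\me^{-ts}\,d\mu(s)\ ,\qquad \mu'(s)=\frac{s^{\beta-1}}{\Gamma(\beta)}\ .
\]
The letters $C,c$ denote positive constants independent of $\alpha,\delta,T,P$, and $\asymp$ denotes equality up to such constants.
In particular, $1/\Gamma(\beta)\asymp\beta$.
For $y,t>0$ put
\[
 \br y=y+y^{-1}\ ,\qquad d\varpi_t(y)=\frac2\pi\,\frac{t\,dy}{t^2+y^2}\ .
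\]
Thus $\varpi_t$ is the harmonic measure of the right half-plane at $t$, folded onto $y>0$.
We use the standard facts \cite{Akh,AVV} that $K,K'\ge\pi/2$ and
\begin{equation}\label{eq:nome}
 \frac{\pi K'}{2K}<\log\frac4k\ ,\qquad \frac{\pi K'}{2K}=\log\frac4k+O(k^2)\ .
\end{equation}

\subsection{Generalized Gauss quadratures}

For $X=\{x_1<\dots<x_N\}\subset(0,\infty)$ define
\[
 B(z)=\prod_{j}\frac{x_j-z}{x_j+z}\ ,\qquad
 \sigma(y)=-\frac{B'(iy)}{B(iy)}=\sum_j\frac{2x_j}{x_j^2+y^2}\ ,\qquad
 \tau=-\sigma'\ .
\]
Both $\sigma$ and $\tau$ are positive for $y>0$.

Let $N=2P$.
The Markov-Krein theorem \cite[Ch.~II]{KS} concerns a Chebyshev system of $2P$ continuous functions on a compact interval and a finite positive measure with infinite support.
It provides a rule with $P$ interior nodes and positive weights that is exact on the system.
Apply it to the functions $u^{x_j-x_1}$ on $[0,1]$ and the measure $u^{x_1}d\mu$, where $u=\me^{-s}$.
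This gives a sum \eqref{eq:S} with distinct $a_p>0$ and with $b_p>0$ that interpolates $f$ on $X$; see also \cite{Kammler,Braess}.
Let $\mu_X$ be the measure with masses $b_p$ at $a_p$, and set
\[
 \nu=\mu-\mu_X\ ,\qquad \Delta(z)=f(z)-S(z)=\int\me^{-zs}\,d\nu(s)\ ,\qquad G=\Delta/B\ .
\]
The function $G$ is analytic for $\re z>0$.
The next lemma is the classical representation of the error.

\begin{lemma}\label{lem:dual}
For $t>0$, $t\notin X$, there are real $c_j$ such that
\[
 \psi(s)=\frac1{B(t)}\Big(\me^{-ts}-\sum_jc_j\me^{-x_js}\Big)\ge0\ ,\qquad G(t)=\int\psi\,d\mu>0\ .
\]
The same holds with $s\,d\mu$ in place of $\mu$, for any $P$-point rule exact on $2P$ exponentials.
\end{lemma}

\begin{proof}
By Descartes' rule, a nontrivial real exponential sum has no more real zeros, counted with multiplicity, than its coefficients have sign changes.
Hence the $c_j$ can be chosen so that $\psi$ has a double zero at each $a_p$.
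Then $\psi$ has no other zero, and its coefficients alternate in sign.
The sign of $B(t)\psi(s)$ for large $s$ is therefore $(-1)^{\#\{j:\,x_j<t\}}$, which is the sign of $B(t)$.
Finally, $G(t)=\int\psi\,d\nu=\int\psi\,d\mu$.
\end{proof}

\section{Error estimates for generalized Gauss quadratures}\label{sec:quad}

In this section $X$ has $2P$ points, $\omega\ge1$ is a free parameter, and constants may depend on the number $C_0$ below.
Define
\[
 \Omega(y)=\sqrt{2\pi\tau(y)}\;\mu'(\sigma(y))\ .
\]

\begin{theorem}\label{thm:quad}
Let $t>0$ and $C_0\ge1$, and suppose that
\begin{equation}\label{eq:hyp}
\begin{gathered}
 \sup_{y>0}y\sigma(y)\le C_0\omega\ ,\qquad t^2\tau(t)\ge\omega/C_0\ ,\\
 x_{j+1}\le C_0x_j\quad(j<2P)\ ,\qquad x_1/C_0\le t\le C_0x_{2P}\ .
\end{gathered}
\end{equation}
Then, with an absolute $c>0$ and uniformly in $\beta\in(0,1]$,
\[
 \log G(t)=\int_0^\infty\log\Omega\,d\varpi_t+O(\omega^{-c})\ .
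\]
\end{theorem}

\begin{remark}
If all $x_j$ tend to $t=1$, the rule becomes the Gauss-Laguerre rule, for which $G(1)=4^PP!\,\Gamma(P+\beta)/((2P)!\,\Gamma(\beta))$.
Stirling's formula and Theorem \ref{thm:quad} both give $G(1)\sim\sqrt\pi\,P^{\beta-1/2}/\Gamma(\beta)$.
\end{remark}

The proof follows two lemmas.
By scaling and continuity we may assume $t=1\notin X$.
Fix $x_*\in X\cap[1/C_0,C_0]$, and put
\[
 I=G(1)\ ,\qquad G_0=\exp\int\log\Omega\,d\varpi_1\ ,\qquad \gamma=\beta\omega^{\beta-1/2}\ .
\]
Termwise comparison with $\tau(1)$ gives
\begin{equation}\label{eq:size}
 c\,\omega\br y^{-3}\le y^2\tau(y)\le2y\sigma(y)\le C\omega\ ,\qquad
 |\log(\Omega(y)/\gamma)|\le C\log\br y\ .
\end{equation}
In particular, $G_0\asymp\gamma$.

We need three estimates of $B$.
If $|\re z|\le|\im z|$, then $|B'/B|\le\sqrt2\,\sigma(|z|)\le C\omega/|z|$.
Since $|B|=1$ on the imaginary axis, this gives
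\begin{equation}\label{eq:B1}
 \big|\log|B(z)|\big|\le C\omega|\re z|/|z|\ ,\qquad|\re z|\le|\im z|\ .
\end{equation}
By Cauchy's estimates it also gives, for $|\zeta|\le y/4$,
\begin{equation}\label{eq:B2}
 \log\frac{B(iy)}{B(iy+\zeta)}=\sigma(y)\zeta+\tfrac i2\tau(y)\zeta^2+c_3\zeta^3+O(\omega|\zeta/y|^4)\ ,\qquad|c_3|\le C\omega/y^{3}\ .
\end{equation}
For $z=x+iy$ with $x>0$, we have $|x_j-z|^2/|x_j+z|^2=1-4xx_j/|x_j+z|^2$ and $(x_j+x)^2\le(1+x)(x_j^2+x)$.
Hence
\begin{equation}\label{eq:B3}
 |B(x+iy)|\le\exp\Big(-\frac x{1+x}\,\sigma\big(\sqrt{y^2+x}\,\big)\Big)\ .
\end{equation}

With $\psi$ from Lemma \ref{lem:dual}, let
\[
 L(z)=\int_0^\infty\me^{sz}\psi(s)\,ds\quad(\re z<0)\ ,\qquad H(z)=\frac{1-z}{1+z}\,B(z)L(z)\ .
\]
The function $L$ is rational, with at most simple poles in $X\cup\{1\}$.
So $H$ has poles only on the negative axis, and $H(1)=1/2$.
An upper bound for $H(1)$ in terms of $I$ is therefore a lower bound for $I$.

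\begin{lemma}\label{lem:crude}
The following estimates hold:
\begin{align}
 |S'(x)|&\le C\beta x^{-\beta-1}\ ,&&0<x\le1\ ,\label{eq:c1}\\
 |G(z)|&\le C\gamma\,\omega^{1/2}\log(2\omega)\br{|z|}^2\ ,&&\re z\ge1/\omega\ ,\label{eq:c2}\\
 |L(z)|&\le\Gamma(\beta)I\,|\re z|^{\beta-1}\ ,&&\re z<0\ ,\label{eq:c3}\\
 |H(z)|&\le C(I/\gamma)\,\omega^{1/2}|z|^{\beta-1}\ ,&&|\arg z|\le\tfrac\pi2+\tfrac1{2\omega}\ .\label{eq:c4}
\end{align}
\end{lemma}

\begin{proof}
Since $\Delta(\infty)=0$, Rolle's theorem gives zeros $\xi_j\in(x_j,x_{j+1})$ of $\Delta'$ for $j=1,\dots,2P$, where $x_{2P+1}=\infty$.
Lemma \ref{lem:dual} for $s\,d\mu$ shows that $|S'|\le|f'|$ in $(0,\xi_1]$.
For $\xi_1\le x\le1$, some $\xi_j$ lies in $[x/C_0^2,x]$, and $|S'(x)|\le|S'(\xi_j)|=|f'(\xi_j)|$.
This proves \eqref{eq:c1}.

Next, $|\Delta'(z)|\le|f'(x)|+|S'(x)|$ with $x=\re z$, and the right side decreases in $x$.
Integrating from the zero $x_*$ to $1$, then vertically, then horizontally, we get
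\[
 |\Delta(z)|\le C\beta(1+|z|)\big(1+x^{-\beta}\log^+x^{-1}\big)\ .
\]
By \eqref{eq:B1}, $|B|\ge c$ when $\frac\pi2-\frac1{2\omega}\le|\arg z|\le\frac\pi2$.
So \eqref{eq:c2} holds in the part of $\re z\ge1/\omega$ outside the sector $|\arg z|<\frac\pi2-\frac1{2\omega}$, and the same bound holds on both boundary rays of that sector.
Inside the sector, apply the maximum principle to $G(z)z^2(1+z)^{-4}$, which tends to zero at $0$ and $\infty$.

Estimate \eqref{eq:c3} follows from $\psi\ge0$ and $s^{1-\beta}\me^{-s|x|}\le|x|^{\beta-1}$.
Together with \eqref{eq:B1}, it gives \eqref{eq:c4} on the rays $|\arg z|=\frac\pi2+\frac1{2\omega}$.
The function $z^{1-\beta}H(z)$ is bounded between these rays, so \eqref{eq:c4} holds there too.
\end{proof}

Taking $z=1$ in \eqref{eq:c2} and \eqref{eq:c4} proves Theorem \ref{thm:quad} for bounded $\omega$.
From now on $\omega$ is large.
To recover the factor $\omega^{1/2}$ lost in Lemma \ref{lem:crude}, we smooth $G$ and $H$ at the scale $r=\omega^{-9/20}$.
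For $F\in\{G,H\}$, define the entire function
\begin{equation}\label{eq:smooth}
 \widetilde F(z)=\frac1{i\sqrt{2\pi}\,r}\int_{\re\xi=1/\omega}F(\xi)\,\me^{(\xi-z)^2/(2r^2)}\,d\xi\ .
\end{equation}
For $\re z\ge1/\omega$, it is the Gaussian average of $F$, with variance $r^2$, along the vertical line through $z$.
For $0\le\re z\le1/\omega$, the modulus of the kernel is at most twice a Gaussian density.
Lemma \ref{lem:crude}, with Cauchy's estimates on $\re z=1$, therefore yields
\begin{gather}
 |\widetilde G(z)|/\gamma+|\widetilde H(z)|\,\gamma/I\le C\omega^C(1+|z|)^2\ ,\qquad\re z\ge0\ ,\label{eq:poly}\\
 |\widetilde G(1)-I|/\gamma+|\widetilde H(1)-\tfrac12|\,\gamma/I\le C\omega^{-2/5}\log\omega\ .\label{eq:close}
\end{gather}

\begin{lemma}\label{lem:boundary}
Let $\kappa>0$ be a sufficiently small absolute constant, and $Y=[\omega^{-\kappa},\omega^\kappa]$.
Then
\begin{align}
 |\widetilde G(iy)|&\le(1+C\omega^{-\kappa})\,\Omega(y)\ ,\qquad y\in Y\ ,\label{eq:bG}\\
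 \int_Y|\widetilde H(iy)|\,\Omega(y)\,dy&\le(1+C\omega^{-\kappa})\,\pi I\ .\label{eq:bH}
\end{align}
\end{lemma}

\begin{proof}
Write $U\lessapprox V$ if $|U|\le C\omega^{C'\kappa}V$ with $C'$ absolute, and $U\approx V$ if this holds in both directions.
Let $o_*$ stand for any quantity $\lessapprox\omega^{-1/5}$.
Call a quantity \emph{negligible} if it is $O(\omega^{-n})$ for every $n$.

Fix $y\in Y$, and write $\sigma,\tau$ for $\sigma(y),\tau(y)$.
By \eqref{eq:size}, $\sigma\approx\tau\approx\omega$ and $\Omega(y)\approx\gamma$.
Set
\begin{gather*}
 A=(r^{-2}+i\tau)^{-1}\ ,\qquad\varrho=(\re A)^{-1/2}=r/|A|\approx\omega^{11/20}\ ,\qquad A_m=\re A+im\im A\ ,\\
 g_m(s)=\exp\big(-imys-\tfrac12A_m(s-\sigma)^2\big)\ ,\qquad W=\{s:|s-\sigma|\le\omega^\kappa\varrho\}\ .
\end{gather*}
Then $g_0$ is a Gaussian of width $\varrho$, and $g_m=g_0\me^{im\vartheta}$ for a real function $\vartheta$.
Moreover,
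\begin{equation}\label{eq:pref}
 |A|^{1/2}/r=(1+o_*)\sqrt\tau/\varrho\ ,\qquad\mu'(s)=(1+o_*)\mu'(\sigma)\quad(s\in W)\ .
\end{equation}
On any vertical line, with $\zeta=\xi-imy$,
\begin{equation}\label{eq:gauss}
\begin{aligned}
 g_m(s)&=\frac1{i\sqrt{2\pi A_m}}\int\me^{-s\xi+\sigma\zeta+\zeta^2/(2A_m)}\,d\xi\ ,\\
 \overline{g_m(s)}&=\frac1{i\sqrt{2\pi\overline{A_m}}}\int\me^{s\xi-\sigma\zeta+\zeta^2/(2\overline{A_m})}\,d\xi\ .
\end{aligned}
\end{equation}
Let $m=1$, and insert in either integral a factor $1+d_1\zeta+d_3\zeta^3$ with $|d_1|\le2$ and $d_3\lessapprox\omega$.
Differentiation in the parameter $\sigma$ shows that the left side is multiplied by $1+q(s)$, with $q$ a cubic polynomial.
In the first identity,
\[
 q=d_1A(s-\sigma)+d_3\big(A^3(s-\sigma)^3-3A^2(s-\sigma)\big)\ ,
\]
and in the second, $A$ is conjugated and the sign of $q$ is reversed.
On $W$ we have $|A(s-\sigma)|\le\omega^\kappa r$, so $q=o_*$ there.

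\emph{Step 1: $\widetilde G$ as an integral against $\nu$.}
In \eqref{eq:smooth} with $z=iy$, put $\zeta=\xi-iy$.
For $|\im\zeta|\le\omega^\kappa r$, \eqref{eq:B2} gives
\[
 B(iy)G(\xi)=\Delta(\xi)\,\me^{\sigma\zeta+i\tau\zeta^2/2}(1+c_3\zeta^3)+G(\xi)R\ ,\qquad R\lessapprox\omega r^4+\omega^2r^6\lessapprox\omega^{-7/10}\ .
\]
By \eqref{eq:c2}, the last term contributes $o_*\gamma$.
For $|\im\zeta|>\omega^\kappa r$, both $|\me^{\zeta^2/(2r^2)}|$ and $|\me^{\sigma\zeta+\zeta^2/(2A)}|$ are at most $\me^{-(\im\zeta)^2/(4r^2)}$, because $\sigma/\omega\le C\omega^\kappa$.
So the tails contribute a negligible multiple of $\gamma$, and \eqref{eq:gauss} yields
\begin{equation}\label{eq:step1}
 B(iy)\widetilde G(iy)=\frac{\sqrt A}r\int g_1(1+q)\,d\nu+o_*\gamma\ .
\end{equation}

For $\chi=g_1(1+q)$ or $\chi=g_0$, the integral $\int\chi\,d\nu$ may be restricted to $W$ at the cost of a negligible multiple of $\gamma$.
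Indeed, $\int\me^{-x_*s}d\nu=0$, and $\chi(s)\mathbf1_{s\notin W}-\chi(0)\me^{-x_*s}$ is bounded by a negligible multiple of $s\me^{-s/\omega}$.
By \eqref{eq:c1}, $\int s\me^{-s/\omega}d|\nu|\le C\beta\omega^2$.

\emph{Step 2: positivity of $\mu_X$.}
Use \eqref{eq:gauss} with $m=0$ on the line $\re\xi=x:=1/\varrho$ to get
\[
 \Big|\int g_0\,d\nu\Big|\le\varrho\int_{\mathbb R}|(BG)(x+i\eta)|\,\me^{\sigma x-\varrho^2\eta^2/2}\,d\eta\ .
\]
For $|\eta|\le y/4$, \eqref{eq:B3} gives $|B|\le\exp(-x\sigma(y/2)/(1+x))$.
By \eqref{eq:size}, $\sigma(y/2)/(1+x)-\sigma\approx\omega$, while $x\omega\approx\omega^{9/20}$.
For $|\eta|>y/4$, the term $\varrho^2\eta^2/2$ dominates $\sigma x$.
So $\int g_0\,d\nu$ is a negligible multiple of $\gamma$, and
\[
 \int_Wg_0\,d\mu_X=(1+o_*)\sqrt{2\pi}\,\varrho\,\mu'(\sigma)\ .
\]
Since $|\int_{\mathbb R}g_1\,ds|=\sqrt{2\pi/|A|}\,\me^{-y^2/(2r^2)}$ is negligible, \eqref{eq:pref} gives
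$\int_Wg_1(1+q)\,d\mu=o_*\varrho\mu'(\sigma)$.
Finally, $\mu_X\ge0$ gives $|\int_Wg_1(1+q)\,d\mu_X|\le(1+o_*)\int_Wg_0\,d\mu_X$.
Substituting in \eqref{eq:step1} proves \eqref{eq:bG}.

\emph{Step 3: $\widetilde H$ as an integral against $\psi$.}
In \eqref{eq:smooth}, move the part $|\im\zeta|\le\omega^\kappa r$ of the contour to the line $\re\xi=-y/(4\omega)$.
By \eqref{eq:c4}, the rest of the contour contributes a negligible multiple of $I/\gamma$.
On the moved part, \eqref{eq:B2} shows that, apart from a constant factor of modulus one,
\[
 H(\xi)=L(\xi)\,\me^{-\sigma\zeta-i\tau\zeta^2/2}(1+d_1\zeta-c_3\zeta^3+R)\ ,\qquad|d_1|\le2\ ,\quad R\lessapprox\omega^{-7/10}\ .
\]
The term $R$ contributes $o_*I/\gamma$ by \eqref{eq:c4}.
Complete the line using \eqref{eq:c3}, and apply the second identity in \eqref{eq:gauss}.
Integrals over $s\notin W$ are negligible multiples of $I/\gamma$, because $\int\psi s^{\beta-1}ds=\Gamma(\beta)I$.
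With $J_m=\int_0^\infty\overline{g_m}\,\psi\,ds$, we obtain
\begin{equation}\label{eq:step3}
 |\widetilde H(iy)|\le(1+o_*)\frac{\sqrt\tau}\varrho\big(|J_1|+o_*J_0\big)+o_*I/\gamma\ .
\end{equation}

\emph{Step 4: positivity of $\psi$.}
We claim that $J_m$ is a negligible multiple of $I/\gamma$ for $2\le m\le\omega^\kappa$.
For these $m$, $|A_m|\approx1/\omega$ and $\re(1/A_m)\approx r^{-2}$.
By \eqref{eq:gauss}, $J_m$ is $(2\pi\overline{A_m})^{-1/2}/i$ times the integral of
\[
 L(\xi)\exp\big(-\sigma\zeta+\zeta^2/(2\overline{A_m})\big)\ ,\qquad\zeta=\xi-imy=x+i\eta\ ,
\]
over $x=-y/(4\omega)$.
Push the part $|\eta|\le\omega^{-2/5}$ to $x=\omega^{-1/2}$.
No pole is crossed, as the poles of $L$ are real.

Where $x\le0$ on the new contour, $|\eta|\ge\omega^{-2/5}$ and the exponential is at most $C\exp(-\frac14\eta^2\re(1/A_m))$.
There $L$ is bounded by \eqref{eq:c3} on the vertical parts, and by $|L|\le|H|$ on the horizontal parts.
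Where $x\ge0$, we have $|L|\le C|H|/|B|$ and $\im\xi\ge3y/2$.
By \eqref{eq:B2} and \eqref{eq:size},
\[
 -\log|B(\xi)|-\sigma x\le-x\big(\sigma(y)-\sigma(3y/2)\big)+C\omega x^2/y^2\ ,\qquad\sigma(y)-\sigma(3y/2)\approx\omega\ .
\]
The terms in $x^2$ and $x\eta$ from $\zeta^2/(2\overline{A_m})$ are of smaller order than $\omega^{1-C'\kappa}x$.
So the integrand is at most $C|H|\exp(-\omega^{-C'\kappa}(\omega x+\eta^2/r^2))$.
On this part of the contour $x=\omega^{-1/2}$ or $|\eta|=\omega^{-2/5}$, and the claim follows.

Let $n=\lfloor\omega^\kappa\rfloor$.
Fej\'er's kernel $1+2\sum_{m=1}^{n-1}(1-m/n)\cos m(\vartheta+\vartheta_0)$ is nonnegative.
Integrate it against $g_0\psi\,ds$, choosing the constant $\vartheta_0$ so that $\me^{-i\vartheta_0}J_1=-|J_1|$.
By the claim, $2(1-1/n)|J_1|\le J_0$ up to a negligible multiple of $I/\gamma$.
With \eqref{eq:step3} and \eqref{eq:pref}, this gives
\begin{equation}\label{eq:step4}
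 |\widetilde H(iy)|\,\Omega(y)\le(1+C\omega^{-\kappa})\,\pi\tau\int_W\frac{g_0(s)}{\sqrt{2\pi}\,\varrho}\,\psi(s)\,d\mu(s)+o_*I\ .
\end{equation}

\emph{Step 5: integration in $y$.}
Fix $s$, and let $Y_s$ be the set of $y\in Y$ whose interval $W$ contains $s$.
On $Y_s$, the variation of $\sigma(y)$ is $\lessapprox\omega^{11/20}$, so that of $y$ is $\lessapprox r$.
Since $|\tau'|\le3\tau/y$, freezing $\varrho$ at a point of $Y_s$ changes $g_0(s)/\varrho$ by a factor $1+o_*$.
The substitution $d\sigma=-\tau\,dy$ now shows that
\[
 \int_{Y_s}\frac{g_0(s)}{\sqrt{2\pi}\,\varrho}\,\tau\,dy\le1+o_*\ .
\]
Integrating \eqref{eq:step4} over $Y$ and using $\int\psi\,d\mu=I$ proves \eqref{eq:bH}.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:quad})]
Both $\widetilde G$ and $\widetilde H$ are real on the real axis and grow polynomially in $\re z\ge0$.
Hence each satisfies $\log|\widetilde F(1)|\le\int\log|\widetilde F(iy)|\,d\varpi_1(y)$.
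Let $h=\omega^{-\kappa}\log\omega$.
By \eqref{eq:size} and \eqref{eq:poly}, the functions
\[
 \log\frac{|\widetilde G(iy)|}{\Omega(y)}\qquad\text{and}\qquad\log\frac{(1+y^2)|\widetilde H(iy)|\,\Omega(y)}I
\]
are at most $C\log(\omega\br y)$.
Their integrals against $\varpi_1$ outside $Y$ are thus at most $Ch$.
Over $Y$, the integral of the first is at most $Ch$ by \eqref{eq:bG}.
By Jensen's inequality and \eqref{eq:bH}, that of the second is at most
\[
 \varpi_1(Y)\log\frac{2(1+C\omega^{-\kappa})}{\varpi_1(Y)}\le\log2+Ch\ .
\]
Since $\int\log(1+y^2)\,d\varpi_1=\log4$, we conclude that
\[
 |\widetilde G(1)|\le\me^{Ch}G_0\ ,\qquad|\widetilde H(1)|\le\me^{Ch}\frac I{2G_0}\ .
\]
By \eqref{eq:close} and $G_0\asymp\gamma$, these give $I\le\me^{Ch}G_0$ and $G_0\le\me^{Ch}I$.
\end{proof}

\section{Optimal kernel compression}\label{sec:main}

From now on $\omega$ is given by \eqref{eq:omega}.
Parametrize $[\delta,T]$ by $x(\eta)=\delta/\operatorname{dn}(\eta,k')$, $0\le\eta\le K'$.
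Then
\begin{equation}\label{eq:xprime}
 x'=T^{-1}\sqrt{(x^2-\delta^2)(T^2-x^2)}\le(1-k)\,x\ .
\end{equation}
Substituting $x(\eta)^2$ for the variable of integration gives
\begin{equation}\label{eq:sstar}
 \sigma_*(y):=\frac T{\sqrt{(\delta^2+y^2)(T^2+y^2)}}=\frac1\pi\int_0^{K'}\frac{2x(\eta)}{x(\eta)^2+y^2}\,d\eta\ .
\end{equation}
For a function $v$ on $(0,\infty)$ we therefore have
\begin{equation}\label{eq:mean}
 \bar v:=\frac1{K'}\int_0^\infty v\,\sigma_*\,dy=\frac1{K'}\int_0^{K'}\Big(\int v\,d\varpi_{x(\eta)}\Big)d\eta\ .
\end{equation}
With $\tau_*=-\sigma_*'$, define
\[
 v_*(y)=\tfrac12\log\big(y^2\tau_*(y)\big)-\alpha\log\big(y\sigma_*(y)\big)\ ,\qquad\cA=\exp\bar v_*\ .
\]
The number $\cA$ depends only on $\alpha$ and $k$.
For every $t\in[\delta,T]$, direct comparison gives
\begin{equation}\label{eq:vstar}
 \br{y/t}^{-1}\le y\sigma_*\le1\ ,\qquad\br{y/t}^{-3}\le y^2\tau_*\le2\ ,\qquad|v_*(y)|\le3\log\br{y/t}\ .
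\end{equation}
By \eqref{eq:mean}, it follows that $\cA\asymp1$.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that the following holds.
Let $\alpha\in[0,1)$, $0<\delta<T$, and $\omega=2\pi P/K'\ge1$, and put
\[
 \Phi=\frac{2\sqrt{2\pi}\,\cA}{\Gamma(1-\alpha)}\,\omega^{1/2-\alpha}\,\me^{-K\omega}\ .
\]
Then
\begin{equation}\label{eq:main}
 \exp(-C\omega^{-c})\,\Phi\le E_P\le\exp(C\omega^{-c})\,\Phi\ .
\end{equation}
The upper bound is achieved by a sum with $a_p,b_p>0$.
Moreover, the sum that interpolates $t^{\alpha-1}$ at the points
\begin{equation}\label{eq:points}
 x_j=\delta\Big/\operatorname{dn}\Big(\frac{(2j-1)K'}{4P},k'\Big)\ ,\qquad j=1,\dots,2P\ ,
\end{equation}
has relative error at most $C\Phi$ in $[\delta,T]$.
\end{theorem}

\begin{corollary}\label{cor:count}
Let $T\ge2\delta$, and let $\ell=\log((1-\alpha)/\varepsilon)$ exceed a suitable absolute constant.
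The least $P$ with $E_P\le\varepsilon$ is
\[
 \left\lceil\frac{K'}{2\pi K}\left(\log\frac{2\sqrt{2\pi}\,\cA}{\Gamma(1-\alpha)\,\varepsilon}+\Big(\frac12-\alpha\Big)\log\frac\ell K+O(\ell^{-c})\right)\right\rceil\ ,
\]
uniformly in $\alpha,\delta,T$.
\end{corollary}

By \eqref{eq:nome}, the factor $K'/(2\pi K)$ is less than $\pi^{-2}\log(4T/\delta)$ and differs from it by $O(\delta^2/T^2)$.

\begin{proof}[Proof (Theorem \ref{thm:main})]
Apply Lemma \ref{lem:points} with $N=2P$, $\lambda=\omega$ and $M=c_1\sqrt\omega$.
For $v$ take either $0$ or the truncation $\max(-M,\min(M,v_*))$.
The truncation is continuous on $[0,\infty]$, since $v_*$ has limits, possibly infinite, at both ends.

By \eqref{eq:riemann} and \eqref{eq:vstar}, the resulting set $X$ satisfies \eqref{eq:hyp} for all $t\in[\delta,T]$, with $C_0$ absolute.
Also,
\[
 y^\beta\Omega(y)=\frac{\sqrt{2\pi}}{\Gamma(\beta)}\,\omega^{\beta-1/2}\exp\big(v_*(y)+O(\omega^{-1/2})\big)\ .
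\]
Since $\int\log y\,d\varpi_t=\log t$, Theorem \ref{thm:quad} and \eqref{eq:equi} give, for $t=x(\eta)$,
\begin{equation}\label{eq:curve}
 t^\beta\Delta(t)=\Phi\cos\theta(\eta)\,\exp\Big(\int(v_*-v)\,d\varpi_t-(\bar v_*-\bar v)+O(\omega^{-c})\Big)\ .
\end{equation}

If $v=0$, the points are \eqref{eq:points}, and the exponent is $O(1)$ by \eqref{eq:vstar}.
This proves the last assertion.

If $v$ is the truncation, \eqref{eq:vstar} gives $\int|v_*-v|\,d\varpi_t\le C\me^{-M/4}$.
By \eqref{eq:mean}, the same bound holds for $|\bar v_*-\bar v|$.
The exponent in \eqref{eq:curve} is then $O(\omega^{-c})$, which proves the upper bound in \eqref{eq:main}.

The lower bound follows by de la Vall\'ee Poussin's argument.
At the $2P+1$ points where $\theta\in\pi\mathbb Z$, the function $t^\beta\Delta$ alternates in sign and has modulus at least $\exp(-C\omega^{-c})\Phi$.
If a real sum $S_1$ with $P$ terms had a smaller relative error, $S-S_1$ would change sign $2P$ times.
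This is impossible for a sum of at most $2P$ real exponentials.
\end{proof}

\begin{proof}[Proof (Corollary \ref{cor:count})]
Here $K\asymp1$.
Regard $\Phi$ as a function of $\omega\ge1$; then $(\log\Phi)'\le-1$.
Let $K\omega_\pm$ be the expression in parentheses, with $\pm C_1\ell^{-c}$ in place of the error term.
Then $K\omega_\pm=\ell+O(\log\ell)$, and so
\[
 \log\big(\Phi(\omega_\pm)/\varepsilon\big)=\mp C_1\ell^{-c}+O(\ell^{-1}\log\ell)\ .
\]
We may assume $c<1$.
For $C_1$ large, \eqref{eq:main} gives $E_P\le\varepsilon$ if $\omega\ge\omega_+$, and $E_P>\varepsilon$ if $1\le\omega\le\omega_-$.
The case $\omega<1$ follows because $E_P$ is nonincreasing in $P$ and consecutive values of $\omega$ differ by at most $4$.
\end{proof}

\begin{remark}
For fixed $\delta$ and $T$, replace $v_*$ by $v_*-\beta\log y$ in the proof of Theorem \ref{thm:main}.
The bound on $|v_*|$ in \eqref{eq:vstar} persists with a constant depending on $\delta$ and $T$.
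The mean \eqref{eq:mean} of $\log y$ is $\log\sqrt{\delta T}$, by the symmetry $y\mapsto\delta T/y$.
Hence the best \emph{absolute} error for $t^{-\beta}$, with real exponents, is asymptotic to $(\delta T)^{-\beta/2}\Phi$ as $P\to\infty$.
For $\beta=1$ this is the problem studied in \cite{BH05}.
\end{remark}

\section{Complex exponents}\label{sec:complex}

Some compression schemes use complex $a_p$ and $b_p$, to which the alternation argument does not apply.
Let $E_P^{\mathbb C}\le E_P$ be the infimum in \eqref{eq:E} over complex parameters.
The following bound rests on the familiar fact that the Hankel form of \eqref{eq:S} has rank at most $P$; compare \cite{BM05,Song}.

\begin{theorem}\label{thm:complex}
Under the assumptions of Theorem \ref{thm:main}, $E_P^{\mathbb C}\ge c\,(1-\alpha)\,\omega^{-1/2}\,\Phi$.
\end{theorem}

\begin{proof}
Take $X$ from Lemma \ref{lem:points} with $N=P+1$ and $v=0$, so that $\lambda=\omega/2+\pi/K'\in[\omega/2,\omega]$.
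By \eqref{eq:riemann}, $y\sigma(y)\le C\omega$.
Hence \eqref{eq:B1} holds, and an interval of unit length contains at most $C\omega$ of the numbers $\log x_j$.
By \eqref{eq:nome} for the modulus $k'$, $\me^{-\pi K/K'}\ge(1-k)/16$.
So \eqref{eq:equi} and \eqref{eq:xprime} give
\begin{equation}\label{eq:Bprime}
 |x_jB'(x_j)|\ge c\,\lambda\me^{-K\lambda}/(1-k)\ge c\,\omega\,\me^{-K\omega/2}\ .
\end{equation}

Let $S$ be a complex sum with relative error $\varepsilon$.
Choose $u(s)=\sum_{j=1}^{P+1}c_j\me^{-sx_j/2}\not\equiv0$ vanishing at all $a_p$, and put $d_j=|c_j|x_j^{-\beta/2}$.
Then $\sum_{i,j}c_i\overline{c_j}\,S((x_i+x_j)/2)=0$, and therefore
\begin{equation}\label{eq:hankel}
 \int|u|^2d\mu\le\varepsilon\sum_{i,j}d_id_j\cosh^{-\beta}\Big(\tfrac12\log\frac{x_i}{x_j}\Big)\le C\varepsilon\,\frac\omega\beta\sum_jd_j^2\ .
\end{equation}

For the reverse inequality, let $U(z)=\sum_jc_j/(x_j-z)$, which equals $\frac12\int_0^\infty\me^{sz/2}u(s)\,ds$ for $\re z<0$.
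For $\varphi=\pm(\frac\pi2+\frac1{2\omega})$ and $\zeta=1-\frac\beta2+i\eta$,
\[
 \int_0^\infty\rho^{\zeta-1}U(\rho\me^{i\varphi})\,d\rho=\tfrac12\Gamma(\zeta)\big(-\tfrac12\me^{i\varphi}\big)^{-\zeta}\int_0^\infty s^{\beta/2-i\eta}u(s)\,\frac{ds}s\ .
\]
By Stirling's formula, the factor in front of the last integral is at most
$C(1+|\eta|)^{(1-\beta)/2}\me^{-|\eta|/(2\omega)}\le C\omega^{(1-\beta)/2}$ in modulus.
Let $F(z)=z^{1-\beta/2}B(z)U(z)$.
Plancherel's theorem and \eqref{eq:B1} give
\[
 \int_0^\infty|F(\rho\me^{i\varphi})|^2\,\frac{d\rho}\rho\le C\omega^{1-\beta}\,\Gamma(\beta)\int|u|^2d\mu\ .
\]
The function $F$ is analytic between the two rays and decays like a power at $0$ and $\infty$.
By convexity of integral means, the same bound holds on every intermediate ray.
Apply the sub-mean value inequality to $|F|^2$ on discs of radius one about $\log x_j$, in the variable $\log z$.
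Since $|F(x_j)|=d_j|x_jB'(x_j)|$, \eqref{eq:Bprime} yields
\[
 \omega^2\me^{-K\omega}\sum_jd_j^2\le C\sum_j|F(x_j)|^2\le C\,\frac{\omega^{2-\beta}}\beta\int|u|^2d\mu\ .
\]
With \eqref{eq:hankel}, this gives $\varepsilon\ge c\beta^2\omega^{\beta-1}\me^{-K\omega}$, as required.
\end{proof}

For fixed $\alpha$, the least number of complex terms is consequently $\frac{K'}{2\pi K}(\ell+O(\log\ell))$ as $\varepsilon\to0$, uniformly for $T\ge2\delta$.
This agrees with Corollary \ref{cor:count} to leading order.

\section{Concluding remarks}\label{sec:conc}

Theorem \ref{thm:main} determines the best relative error for real exponents up to a factor that tends to one as $\omega\to\infty$, uniformly in $\alpha$, $\delta$ and $T$.
In the excluded range $\omega<1$ we have $E_P\ge c(1-\alpha)$ by monotonicity, so that range concerns only coarse tolerances.
We have not optimized the exponent $c$ or evaluated the constant $C$.

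For complex exponents, our upper and lower bounds differ by a factor of order $\omega^{1/2}/(1-\alpha)$.
Whether $E_P^{\mathbb C}/E_P$ tends to one remains open.

The interpolation points \eqref{eq:points} are explicit and independent of $\alpha$, but the nodes $a_p$ and weights $b_p$ must be found from $2P$ nonlinear equations.
They change with $\delta$, whereas the nodes of \cite{Baffet} do not, which is an advantage of that scheme in adaptive methods.

\appendix
\section{A technical lemma}

The following lemma is a weighted form of Zolotarev's construction \cite{Akh}, in the manner of Bernstein and Szeg\H o.
The notation is that of Section \ref{sec:main}.

\begin{lemma}\label{lem:points}
There is an absolute $c_1>0$ with the following property.
Let $N\ge1$ be an integer with $\lambda=\pi N/K'\ge1/2$, and let $v$ be continuous on $[0,\infty]$ with $|v|\le M\le c_1\lambda$.
Then there is a smooth increasing bijection $\theta:[0,K']\to[0,\pi N]$ such that the points $x_j=x(\eta_j)$, where $\theta(\eta_j)=(j-\frac12)\pi$, satisfy
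\begin{equation}\label{eq:equi}
 B(t)=2\cos\theta(\eta)\,\exp\Big(-K\lambda+\bar v-\int v\,d\varpi_t+O(\me^{-\lambda})\Big)\ ,\qquad t=x(\eta)\ .
\end{equation}
The ratios $x_1/\delta$, $x_{j+1}/x_j$ and $T/x_N$ are at most $C$, and uniformly in $y>0$,
\begin{equation}\label{eq:riemann}
 \Big|\log\frac{\sigma(y)}{\lambda\sigma_*(y)}\Big|+\Big|\log\frac{\tau(y)}{\lambda\tau_*(y)}\Big|\le C\,\frac{1+M}\lambda\ .
\end{equation}
If $v=0$, then $\theta(\eta)=\lambda\eta$.
\end{lemma}

\begin{proof}
The map $z=\delta\operatorname{sn}(\zeta,k)$ takes the strip $0<\re\zeta<2K$ onto the right half-plane \cite{Akh}.
It identifies exactly the points related by $\zeta\mapsto\zeta+2iK'$ and $\zeta\mapsto2K-\zeta$.
It sends $K+i\eta$ to $x(\eta)$, and sends $i\eta$, $0\le\eta<K'$, to $iy$, where $d\eta=\sigma_*(y)\,dy$.

Let $u$ be the bounded harmonic function in $0<\re\zeta<K$ with boundary values $v(|z|)-\bar v$ on $\re\zeta=0$, and $0$ on $\re\zeta=K$.
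It has period $2iK'$, is even in $\im\zeta$, and has mean zero on vertical lines.
So $u=\re F$, where $F$ is analytic, has period $2iK'$, and is real on the real axis.
By the maximum principle, $|u|\le2M(K-\re\zeta)/K$.
Reflection extends $F$ to $0<\re\zeta<2K$, with $F(2K-\zeta)=-F(\zeta)$.
It follows that $F(K)=F(K+iK')=0$ and, since $K\ge\pi/2$, that $|F'|\le CM$ on $\re\zeta=K$.

Put $\Theta(\zeta)=\lambda(K-\zeta)+F(\zeta)$ and $\theta(\eta)=i\Theta(K+i\eta)$.
Then $\theta$ is real, $\theta(0)=0$, $\theta(K')=\pi N$, and $|\theta'-\lambda|\le CM\le\lambda/2$ if $c_1$ is small.
The function $\cosh\Theta$ is invariant under both identifications, so it is an analytic function of $z$ in the right half-plane.
It equals $\cos\theta$ on $[\delta,T]$.
For $\re\zeta<K$ and $c_1$ small, $\re\Theta>0$, so its only zeros are the simple zeros $x_j$.

Thus $\log|2\cosh\Theta/B|$ is bounded and harmonic in the half-plane.
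At the boundary, $\re\Theta=K\lambda+v-\bar v\ge\lambda$.
The boundary values of this harmonic function therefore differ from $K\lambda+v-\bar v$ by $O(\me^{-2\lambda})$.
The maximum principle gives \eqref{eq:equi}, the sign being fixed at $t=\delta$.

Finally, the intervals on which $(j-1)\pi\le\theta\le j\pi$ partition $[0,K']$ and have lengths $(\pi/\lambda)\exp(O(M/\lambda))$.
By \eqref{eq:xprime}, $\log x(\eta)$ varies by at most $2\pi/\lambda$ on each of them, which bounds the ratios.
The logarithms of the terms of $\sigma(y)$ and $\tau(y)$ are Lipschitz in $\log x_j$, with constant $3$.
Comparing these sums with the integral \eqref{eq:sstar} and its derivative proves \eqref{eq:riemann}.
\end{proof}

\end{document}
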